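# A short proof of the existence of invariant minimal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that a closed Riemannian manifold with an isometric action of a compact connected Lie group, of cohomogeneity other than 0 or 2, contains an invariant embedded minimal hypersurface with singular set of codimension at least 7. We deduce this directly from the regularity of perimeter minimizers and the Schoen–Simon theorem, by an elementary argument with finite chains of sets. For the trivial group this is a short proof of the Almgren–Pitts–Schoen–Simon existence theorem.

## 1. Introduction

Throughout, $M^{n+1}$ is a closed connected Riemannian manifold, $n\ge2$, and $G$ is a compact Lie group acting on $M$ by isometries. The *cohomogeneity* is the least codimension of an orbit.

A *minimal hypersurface* in an open set $U\subset M$ is a relatively closed set $\Sigma\subset U$ of locally finite $\mathcal H^n$-measure such that:

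- $\Sigma$ is a smooth embedded hypersurface without boundary outside a closed subset $\operatorname{sing}\Sigma$, which is nowhere dense in $\Sigma$ and has Hausdorff dimension at most $n-7$ (it is empty if $n\le6$);
- $\Sigma$ is *stationary in $U$*, that is, $\int_\Sigma\operatorname{div}_\Sigma X\,d\mathcal H^n=0$ for every smooth vector field $X$ compactly supported in $U$.

It is *stable* if the second variation of area is nonnegative for all vector fields compactly supported in $U\setminus\operatorname{sing}\Sigma$.

**Theorem 1.** *If the cohomogeneity is neither $0$ nor $2$, then $M$ contains a nonempty $G$-invariant minimal hypersurface.*

This is the main theorem of Liu [Li], without his assumptions that $G$ is connected and $M$ is orientable.

### Previous proofs

For trivial $G$ the theorem is due to Almgren, Pitts [Pi] and Schoen–Simon [SS]. De Lellis and Tasnady [DT] shortened that proof, and Guaraco [Gu] gave another using the Allen–Cahn equation. Equivariant min-max was proposed by Pitts and Rubinstein, and carried out for finite groups in dimension three by Ketover [Ke]. For Lie groups there are two known routes.

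1. **Min-max for area.** Liu [Li] makes [DT] equivariant. Wang [W1, W2] does the same for [Pi], and allows disconnected groups when $n\le6$. This route needs a pull-tight deformation, the Almgren–Pitts combinatorial lemma and the construction of replacements. It then analyses tangent cones and glues successive replacements by unique continuation.

2. **Allen–Cahn.** Caju, Gaspar and Marx-Kuo [CGM] make [Gu] equivariant. Their results are stated for cohomogeneity at most 7, and include immersed hypersurfaces in cohomogeneity 2 when there are no exceptional orbits. In cohomogeneity at least 3 this is the shortest previous argument we know. It rests on the convergence theory for phase transitions [HT, TW] and on Wickramasekera's regularity theory [Wi], which itself builds on [SS].

### What is new

Our proof uses none of the steps listed in the first route and none of [HT, TW, Wi]. It quotes no min-max theorem and no result of [Li]. Beyond textbook facts, it uses only the classical results (R) and (SS) of Section 2. These are local regularity and compactness statements that involve no group, and both routes above already depend on them or on stronger results.

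In cohomogeneity at least 3 we prove the following more precise statement.

**Theorem 2.** *Suppose that the cohomogeneity is at least $3$. Let $W<\infty$ be such that $\varnothing$ and $M$ are joined by an $L^1$-continuous path of invariant sets of perimeter at most $W$. Then $M$ contains a nonempty invariant minimal hypersurface of area at most $W$ which either bounds a locally perimeter-minimizing set or is stable.*

The new idea is in Section 4. We pass from $\varnothing$ to $M$ by finitely many arbitrary changes, each inside one thin tube around an orbit, keeping the largest perimeter nearly as small as possible. If there is no nontrivial locally minimizing set, this yields two sets that agree outside three tubes but lie in different components of a sublevel set of the perimeter. Minimizing over such pairs gives a stable minimal hypersurface outside the three tubes. We then shrink the tubes.

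Full min-max theory also shows that a hypersurface with multiplicities attains the width. That is not part of Theorem 1, and we do not prove it.

## 2. Background

### Sets of finite perimeter

Measurable sets are identified, and inclusions between them are understood, up to null sets. Write $|E|$ for volume, $\mu_E=|D1_E|$ for the perimeter measure, $P(E)=\mu_E(M)$, and $\partial E=\operatorname{spt}\mu_E$.

We use the compactness theorem, the coarea and Gauss–Green formulas, and the isoperimetric inequality (see [Ma]). We also use two basic properties.

- *Lower semicontinuity:* for continuous $\phi\ge0$, the map $E\mapsto\int\phi\,d\mu_E$ is lower semicontinuous in $L^1$.
- *Locality:* if $E=F$ in an open set, then $\mu_E=\mu_F$ there.

We say that $E$ *minimizes in* an open set $S$ if $P(E)\le P(F)$ whenever $E\triangle F\subset S$. It is *locally minimizing* if it minimizes in a neighbourhood of each point of $M$.

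Let $\mathcal C$ be the space of $G$-invariant sets of finite perimeter, with metric $|E\triangle F|$. Invariance passes to $L^1$ limits, so each sublevel set
$$\mathcal C_a=\{E\in\mathcal C:P(E)\le a\}$$
is compact. For $E\in\mathcal C$, the closed set $\partial E$ is invariant.

Put $N_t(K)=\{x:\operatorname{dist}(x,K)<t\}$. This set is invariant if $K$ is.

### The two quoted theorems

**(R) Regularity of minimizers** (De Giorgi, Almgren, Simons, Federer; see [Si, §37]). *If $E$ minimizes in a neighbourhood of each point of an open set $U$, then $\partial E\cap U$ is a minimal hypersurface in $U$. In $U$, the measure $\mu_E$ is the restriction of $\mathcal H^n$ to $\partial E$.*

**(SS) The Schoen–Simon theorem** [SS, Theorems 2 and 3].

1. *A sequence of stable minimal hypersurfaces in $U$ of area at most $W$ has a subsequence converging, locally in the Hausdorff sense, to a possibly empty stable minimal hypersurface in $U$ of area at most $W$.*
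2. *Let $Z\subset M$ be closed, with $\mathcal H^{n-2}(Z)<\infty$. Let $\Gamma$ be a stable minimal hypersurface in $M\setminus Z$ that has finite area and is stationary in $M$. Then $\overline\Gamma$ is a stable minimal hypersurface in $M$.*

Part 1 is usually stated for varifold convergence with multiplicities. The supports converge by the monotonicity formula, and the multiplicities may be dropped because the singular set is $\mathcal H^{n-1}$-null.

Part 2 is the regularity theorem for stable hypersurfaces whose singular set has locally finite $\mathcal H^{n-2}$-measure. For this formulation of [SS], see also the introductions of [Wi] and [Be]. No orientability hypothesis is needed, since the regularity statements are local and such hypersurfaces are two-sided in small balls.

## 3. Two uses of the coarea formula

In Sections 3–5 the cohomogeneity is at least 3, and $W$ is as in Theorem 2.

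The first lemma is the averaging argument of Fleming and Lawson [La], also used in [Li].

**Lemma 3 (averaging).** *Let $S$ be open and invariant, and let $E\in\mathcal C$. If $P(E)\le P(F)$ for all $F\in\mathcal C$ with $E\triangle F\subset S$, then $E$ minimizes in $S$.*

*Proof.* Let $F$ be any set of finite perimeter with $E\triangle F\subset S$. Put $u=\int_G1_{gF}\,dg$, using the Haar probability measure. Then $u$ is invariant, $0\le u\le1$, and $u=1_E$ outside $S$. Hence
$$P(E)\le\int_0^1P(\{u>t\})\,dt=|Du|(M)\le\int_GP(gF)\,dg=P(F).\qquad\square$$

The second is a form of the standard cut-and-paste inequality.

**Lemma 4 (pasting).** *Let $E,F\in\mathcal C$, and let $\phi:M\to[0,1]$ be invariant and Lipschitz. There is $H\in\mathcal C$ with $E\cap F\subset H\subset E\cup F$, equal to $F$ on $\{\phi=1\}$ and to $E$ on $\{\phi=0\}$, such that*
$$P(H)\le P(E)+\int\phi\,d\mu_F-\int\phi\,d\mu_E+\int_{E\triangle F}|\nabla\phi|.\tag{1}$$

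We say that $H$ is obtained by *pasting $F$ into $E$ along $\phi$*.

*Proof.* The invariant function $u=\phi1_F+(1-\phi)1_E$ satisfies
$$Du=\phi\,D1_F+(1-\phi)\,D1_E+(1_F-1_E)\nabla\phi .$$
So $|Du|(M)$ is at most the right side of (1). By the coarea formula, $P(\{u>t\})\le|Du|(M)$ for some $t\in(0,1)$. Take $H=\{u>t\}$. $\square$

## 4. Chains of sets

Fix $r>0$. Orbits have zero volume and $M$ is compact. We can therefore choose orbits $O_1,\dots,O_m$ and radii $0<r_i\le r/2$ such that the tubes $V_i=N_{r_i}(O_i)$ cover $M$, and each $U_i=N_{2r_i}(O_i)$ has volume at most $|M|/3$. Choose invariant Lipschitz functions $\phi_i:M\to[0,1]$ equal to $1$ on $V_i$ and to $0$ outside $U_i$.

A *move* replaces $E\in\mathcal C$ by any $F\in\mathcal C$ such that $E\triangle F\subset U_i$ for some $i$. Doing nothing is a move, and so is pasting along $\phi_i$.

A *chain* is a finite sequence in $\mathcal C$ whose consecutive terms differ by a move. Its *height* is the largest perimeter of its terms. Write $E\sim_bF$ if $E$ and $F$ are joined by a chain of height strictly less than $b$.

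**Lemma 5.** *If $a<b$, the equivalence classes of $\sim_b$ on $\mathcal C_a$ are open and closed in $\mathcal C_a$.*

*Proof.* Let $E_k\to E$ in $\mathcal C_a$. Put $E_k^0=E_k$. For $i=1,\dots,m$, obtain $E_k^i$ by pasting $E$ into $E_k^{i-1}$ along $\phi_i$. Then
$$E_k^i\triangle E\subset(E_k^{i-1}\triangle E)\setminus V_i .$$
Thus $E_k^m=E$, and for each $i$ we have $E_k^i\to E$ as $k\to\infty$. By (1) and lower semicontinuity,
$$\limsup_kP(E_k^i)\le\limsup_kP(E_k^{i-1})\le\dots\le a .$$
So $E_k\sim_bE$ for large $k$. Every class is therefore open, and hence every class is also closed. $\square$

Let $c$ be the infimum of the heights of chains from $\varnothing$ to $M$. Then
$$0<c\le W.$$
For the upper bound, $\varnothing$ and $M$ are joined by a path in $\mathcal C_W$, so Lemma 5 gives $\varnothing\sim_bM$ for every $b>W$. For the lower bound, every chain from $\varnothing$ to $M$ contains a set of volume between $|M|/3$ and $2|M|/3$, and the isoperimetric inequality applies.

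**Proposition 6.** *Suppose that no $E\in\mathcal C$ with $0<P(E)\le W$ is locally minimizing. Then for every $r>0$ there are a number $a\le W$, a union $Z$ of at most three orbits, and sets $E,F\in\mathcal C_a$ such that:*

1. *$E$ and $F$ lie in different connected components of $\mathcal C_a$;*
2. *$E=F$ in $\Omega:=M\setminus\overline{N_r(Z)}$;*
3. *$\partial E\cap\Omega$ is a possibly empty stable minimal hypersurface in $\Omega$, of area at most $W$.*

*Proof.* **Step 1. There is $\varepsilon>0$ such that every set in $\mathcal C_{c+\varepsilon}$ can be brought to perimeter less than $c$ by one move.**

Otherwise there are $E_k\in\mathcal C_{c+1/k}$ from which every move leads to perimeter at least $c$. In particular $P(E_k)\ge c$. After passing to a subsequence, $E_k\to E\in\mathcal C_c$.

Let $F\in\mathcal C$ satisfy $E\triangle F\subset V_i$, and paste $F$ into $E_k$ along $\phi_i$. The result has perimeter at least $c\ge P(E_k)-1/k$. The last term of (1) tends to zero, because $\nabla\phi_i=0$ in $V_i$ and $F=E$ outside $V_i$. Lower semicontinuity and (1) therefore give
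$$\int\phi_i\,d\mu_E\le\limsup_k\int\phi_i\,d\mu_{E_k}\le\int\phi_i\,d\mu_F.\tag{2}$$
By locality, $\mu_E=\mu_F$ on the open set $\{\phi_i<1\}$. Adding $\int(1-\phi_i)\,d\mu_E=\int(1-\phi_i)\,d\mu_F$ to (2) gives $P(E)\le P(F)$. By Lemma 3, $E$ minimizes in each $V_i$, so it is locally minimizing.

Now take $F=E$ in (2) and sum over $i$. Since $1\le\sum_i\phi_i\le m$, we get $c\le mP(E)$. Thus $0<P(E)\le W$, contrary to the hypothesis.

**Step 2. A separated pair that agrees outside three tubes.**

Take a chain $\varnothing=H_0,\dots,H_l=M$ of height at most $c+\varepsilon$. By Step 1, one move takes each $H_j$ to a set $H_j'$ of perimeter less than $c$. We keep $H_0'=\varnothing$ and $H_l'=M$. Put
$$a=\max_jP(H_j')<c,\qquad\mathcal A=\{H\in\mathcal C_a:H\sim_c\varnothing\},\qquad\mathcal B=\mathcal C_a\setminus\mathcal A .$$
Then $\varnothing\in\mathcal A$, and $M\in\mathcal B$ by the definition of $c$. By Lemma 5, $\mathcal A$ and $\mathcal B$ are disjoint compact sets. Let $\delta>0$ be the distance between them.

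For some $j$ we have $H_j'\in\mathcal A$ and $H_{j+1}'\in\mathcal B$. These two sets are three moves apart, through $H_j$ and $H_{j+1}$. So they agree in $\Omega=M\setminus\overline{N_r(Z)}$, where $Z$ is a union of at most three of the orbits $O_i$.

**Step 3. Minimization over pairs.**

The pairs $(E,F)\in\mathcal A\times\mathcal B$ with $E=F$ in $\Omega$ form a nonempty compact set. Choose such a pair with $P(E)$ least. Conclusions 1 and 2 hold. We claim that
$$E\text{ minimizes in every invariant open set }S\Subset\Omega\text{ with }|S|<\delta.\tag{3}$$

If not, Lemma 3 gives $E'\in\mathcal C$ with $E\triangle E'\subset S$ and $P(E')<P(E)$. Let $F'\in\mathcal C$ equal $E'$ in $S$ and $F$ elsewhere. Then $E'=F'$ in $\Omega$. Locality on the open cover $\{\Omega,\,M\setminus\overline S\}$ gives
$$P(F')-P(F)=P(E')-P(E)<0 .$$
So $E',F'\in\mathcal C_a$. Since $|E\triangle E'|<\delta$ and $|F\triangle F'|<\delta$, we have $E'\in\mathcal A$ and $F'\in\mathcal B$. This contradicts the choice of $(E,F)$ and proves (3).

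Apply (3) to thin tubes around the orbits in $\Omega$. By (R), $\Gamma=\partial E\cap\Omega$ is a minimal hypersurface in $\Omega$, of area at most $P(E)\le W$.

To prove stability, let $X$ be any smooth vector field compactly supported in $\Omega$, with flow $\psi_t$. The set $K=\Gamma\cap(G\cdot\operatorname{spt}X)$ is compact, invariant and of zero volume. So (3) applies to $S=N_s(K)$ for small $s>0$. A flow line can enter or leave $E$ only by meeting $K$, so $\psi_t(E)\triangle E\subset S$ for small $|t|$. For these $t$,
$$\mathcal H^n(\psi_t(\Gamma))-\mathcal H^n(\Gamma)=P(\psi_t(E))-P(E)\ge0 .$$
Thus $\Gamma$ is stable. $\square$

## 5. Shrinking the tubes

We need two standard consequences of the mean convexity of thin tubes.

**Lemma 7.** *Let $Z$ be a nonempty finite union of orbits, and write $N_t=N_t(Z)$. For small $\rho>0$, the set $M\setminus\overline{N_\rho}$ is nonempty and connected, and the following hold.*

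1. *For every $a$, each $E\in\mathcal C_a$ with $E\subset N_\rho$ is joined to $\varnothing$ by a path in $\mathcal C_a$.*
2. *Every minimal hypersurface $\Gamma$ in $M\setminus Z$ of finite area is stationary in $M$.*

*Proof.* Let $d=\operatorname{dist}(\cdot,Z)$. Near an orbit in $Z$ of codimension $q$, the Hessian of $d$ has $q-1$ eigenvalues equal to $1/d+O(1)$, and its other eigenvalues are $O(1)$. Its trace on any hyperplane is therefore at least $(q-2)/d-O(1)$.

Since $q\ge3$, we can choose $\rho$ so that $N_{2\rho}$ is a tubular neighbourhood of $Z$ and, on $N_{2\rho}\setminus Z$,
$$\Delta d\ge0,\qquad\operatorname{div}_T\nabla d\ge\frac1{2d}\quad\text{for every tangent hyperplane }T.\tag{4}$$
The set $M\setminus\overline{N_\rho}$ is diffeomorphic to $M\setminus Z$, which is nonempty and connected.

*Part 1.* The path $t\mapsto E\cap N_t$, $0\le t\le\rho$, is continuous and joins $\varnothing$ to $E$. For almost every $t$, the Gauss–Green formula gives
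$$0\le\int_{E\setminus N_t}\Delta d\le\mu_E(M\setminus N_t)-\mathcal H^n(E\cap\{d=t\}),$$
and so
$$P(E\cap N_t)=\mu_E(N_t)+\mathcal H^n(E\cap\{d=t\})\le P(E).$$
By lower semicontinuity, $P(E\cap N_t)\le P(E)$ for every $t$.

*Part 2.* Let $Y$ be a smooth vector field on $M\setminus Z$ equal to $\nabla d$ on $N_\rho\setminus Z$. Let $\eta$ be a smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<s<\rho/2$, put $\eta_s=\eta(d/s)$.

Since $\eta'\ge0$, we have $\operatorname{div}_\Gamma(\eta_sY)\ge\eta_s\operatorname{div}_\Gamma Y$. Stationarity in $M\setminus Z$ and (4) give
$$\int_{\Gamma\cap N_\rho}\frac{\eta_s}{2d}\le\int_{\Gamma\setminus N_\rho}|\operatorname{div}_\Gamma Y|<\infty .$$
Letting $s\to0$ shows that $1/d$ is integrable on $\Gamma$. Hence
$$\int_\Gamma|\nabla\eta_s|\le2\sup|\eta'|\int_{\Gamma\cap N_{2s}}\frac1d\longrightarrow0 .$$
For any smooth vector field $X$ on $M$, we may therefore let $s\to0$ in $\int_\Gamma\operatorname{div}_\Gamma(\eta_sX)=0$. This gives $\int_\Gamma\operatorname{div}_\Gamma X=0$. $\square$

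**Proof of Theorem 2.** If some $E\in\mathcal C$ with $0<P(E)\le W$ is locally minimizing, then $\partial E$ is the required hypersurface, by (R).

Otherwise apply Proposition 6 with $r=1/k$ to obtain $a_k,Z_k,\Omega_k,E_k,F_k$. Put $\Gamma_k=\partial E_k\cap\Omega_k$. The Hausdorff distance between two orbits $Gx$ and $Gy$ is at most $\operatorname{dist}(x,y)$. So, along a subsequence, $Z_k$ converges to a union $Z$ of at most three orbits. Every compact subset of $M\setminus Z$ then lies in $\Omega_k$ for large $k$.

Take $\rho$ from Lemma 7, and let $D=M\setminus\overline{N_\rho(Z)}$. We claim that $\Gamma_k$ meets $D$ whenever $D\subset\Omega_k$. If it does not, then $1_{E_k}=1_{F_k}$ is constant on the connected open set $D$.

- If the constant is $0$, Lemma 7(1) joins both $E_k$ and $F_k$ to $\varnothing$ in $\mathcal C_{a_k}$.
- If it is $1$, the same lemma applied to the complements joins both to $M$ in $\mathcal C_{a_k}$.

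Either case contradicts Proposition 6(1), so the claim holds.

By (SS)(1) and a diagonal argument, a subsequence of $\Gamma_k$ converges to a stable minimal hypersurface $\Gamma$ in $M\setminus Z$ of area at most $W$. It is invariant because each $\Gamma_k$ is. It is nonempty because $\Gamma_k$ meets the compact set $\overline D\subset M\setminus Z$ for all large $k$.

By Lemma 7(2), $\Gamma$ is stationary in $M$. Orbits are compact submanifolds of dimension at most $n-2$, so $\mathcal H^{n-2}(Z)<\infty$. By (SS)(2), $\overline\Gamma$ is a stable minimal hypersurface in $M$. It is nonempty, invariant, and of area at most $W$. $\square$

## 6. Proof of Theorem 1

**Cohomogeneity at least 3.** By Theorem 2, it suffices to find one path from $\varnothing$ to $M$ in $\mathcal C$ with bounded perimeter. Fix an orbit $O$ and take the sets $N_t(O)$ for $0\le t\le\operatorname{diam}M+1$.

The level set $\{\operatorname{dist}(\cdot,O)=t\}$ lies in the image of the unit normal bundle of $O$ under $v\mapsto\exp(tv)$. This bundle is a compact $n$-manifold, and these maps are uniformly Lipschitz. So the level sets have uniformly bounded $\mathcal H^n$-measure. The path is therefore continuous in $L^1$ and has bounded perimeter.

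**Cohomogeneity 1.** Here some orbit is minimal. This is classical (compare [HL]), and we give a direct proof.

Choose Killing fields $X_1,\dots,X_n$ generated by the action that are linearly independent at some point. Let $x$ be a maximum point of $f=\det(\langle X_i,X_j\rangle)$. Since $f(x)>0$, the orbit $Gx$ has dimension $n$, so it is a closed embedded hypersurface.

A constant invertible linear change of the $X_i$ multiplies $f$ by a positive constant. We may thus assume that the $X_i(x)$ are orthonormal. If $\nu$ is a unit normal to $Gx$ at $x$, the Killing equation gives
$$0=\nu(f)=2\sum_i\langle\nabla_\nu X_i,X_i\rangle=-2\sum_i\langle\nabla_{X_i}X_i,\nu\rangle .$$
The last sum is the mean curvature of $Gx$ at $x$. Since $G$ acts transitively on $Gx$ by ambient isometries, the mean curvature vanishes on the whole orbit. $\square$

**Remark on sources.** Discrete families of cycles, and constrained minimization as a source of stable hypersurfaces, go back to Almgren and Pitts [Pi]. In their method the constrained minimizers are used to prove that a separately constructed varifold is regular. Here their limit is itself the required hypersurface, so nothing has to be glued. Relations between instability and local minimality, in the spirit of Theorem 2, were derived from the full min-max theories in [CLS] and [BM].

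## References

[Be] C. Bellettini, *Extensions of Schoen–Simon–Yau and Schoen–Simon theorems via iteration à la De Giorgi*, arXiv:2310.01340.

[BM] C. Bellettini, K. Marshall-Stevens, *On isolated singularities and generic regularity of min-max CMC hypersurfaces*, arXiv:2307.10388.

[CGM] R. Caju, P. Gaspar, J. Marx-Kuo, *Equivariant Allen–Cahn solutions and the existence of cohomogeneity 2 minimal surfaces*, arXiv:2607.21789.

[CLS] O. Chodosh, Y. Liokumovich, L. Spolaor, *Singular behavior and generic regularity of min-max minimal hypersurfaces*, arXiv:2007.11560.

[DT] C. De Lellis, D. Tasnady, *The existence of embedded minimal hypersurfaces*, J. Differential Geom. 95 (2013), 355–388.

[Gu] M. Guaraco, *Min-max for phase transitions and the existence of embedded minimal hypersurfaces*, J. Differential Geom. 108 (2018), 91–133.

[HL] W.-Y. Hsiang, H. B. Lawson, *Minimal submanifolds of low cohomogeneity*, J. Differential Geom. 5 (1971), 1–38.

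[HT] J. Hutchinson, Y. Tonegawa, *Convergence of phase interfaces in the van der Waals–Cahn–Hilliard theory*, Calc. Var. PDE 10 (2000), 49–84.

[Ke] D. Ketover, *Equivariant min-max theory*, arXiv:1612.08692.

[La] H. B. Lawson, *The equivariant Plateau problem and interior regularity*, Trans. Amer. Math. Soc. 173 (1972), 231–249.

[Li] Z. Liu, *The existence of embedded $G$-invariant minimal hypersurface*, Calc. Var. PDE 60 (2021); arXiv:1812.02315.

[Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Pi] J. Pitts, *Existence and Regularity of Minimal Surfaces on Riemannian Manifolds*, Princeton University Press, 1981.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[SS] R. Schoen, L. Simon, *Regularity of stable minimal hypersurfaces*, Comm. Pure Appl. Math. 34 (1981), 741–797.

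[TW] Y. Tonegawa, N. Wickramasekera, *Stable phase interfaces in the van der Waals–Cahn–Hilliard theory*, J. Reine Angew. Math. 668 (2012), 191–210.

[W1] T. Wang, *Min-max theory for $G$-invariant minimal hypersurfaces*, arXiv:2009.10995.

[W2] T. Wang, *Min-max theory for free boundary $G$-invariant minimal hypersurfaces*, arXiv:2208.07187.

[Wi] N. Wickramasekera, *A general regularity theory for stable codimension 1 integral varifolds*, Ann. of Math. 179 (2014), 843–1007.
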